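\documentclass[a4paper,11pt]{article}

\usepackage{jheppub}
\usepackage{amsmath,amssymb}

\title{Coexistence curves and molecule number density of AdS topological charged black holes in massive gravity in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{First-order transitions of AdS topological charged black holes in massive gravity are studied in every dimension $D\ge4$, with all couplings of the graviton potential retained. The coexistence conditions are solved in parametric form, and the difference of the molecule number densities is proved to decrease strictly along every coexistence curve. At most $\lfloor D/2\rfloor$ phases can coexist, and this bound is attained. For the quartic potential we determine exactly which couplings give a triple point, locate that point, and prove that it is unique. Finally, we prove that the explicit coexistence curve known for $D=4$ has no counterpart for any $D\ge5$. Already for the quadratic potential, which includes the RN-AdS black hole, neither $P(T)$, nor $T(P)$, nor the density difference as a function of $T$ or $P$ can be expressed by radicals, elementary functions or quadratures.}

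\begin{document}
\maketitle
\flushbottom

\section{Introduction}\label{Sec1}

Phase transitions of AdS black holes have been studied since the work of Hawking and Page~\cite{HP}. At fixed charge there is a first-order transition between a small and a large black hole~\cite{Chamblin}, which closely parallels the Van der Waals transition once the cosmological constant is read as a pressure~\cite{KM}. For the four-dimensional RN-AdS black hole the coexistence curve is known explicitly~\cite{SS}.

Wei and Liu~\cite{WL15} introduced a number density of black hole molecules, whose jump across this curve is an order parameter. Mo and Li~\cite{ML} computed the jump in $f(R)$ and Gauss--Bonnet gravity. In higher dimensions the RN-AdS coexistence curve has been described by fitting formulas~\cite{WLfit}, and exactly in \emph{parametric} form, with the ratio of the two horizon radii as the parameter~\cite{ZZZM,WL23,CF}. It has been remarked that no explicit formula is available beyond four dimensions~\cite{HRW}, but we know of no proof that none exists.

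In massive gravity~\cite{dRGT}, such transitions occur for every horizon topology~\cite{Cai,Xu}. Wang, Zhang and Liu~\cite{WZL} expressed the four-dimensional coexistence pressure and density difference by radicals in the temperature, and a monotonic density difference was observed in examples in Ref.~\cite{ZL}. For $D\ge5$ further couplings enter, and the problem no longer reduces to the RN-AdS one. Triple points have been exhibited for selected couplings, for charged black holes with $D\ge6$~\cite{DH} and for neutral ones with $D\ge7$~\cite{LYY,DHM}. In other theories, multicritical points have been constructed~\cite{TWM,LuMann}, and the Gauss--Bonnet triple line has been described algebraically~\cite{GB}. This leaves two questions. What can be determined exactly for general dimension and couplings? Can the explicit formulas of Ref.~\cite{WZL} be extended to any higher dimension?

Sec.~\ref{Sec2} sets up the free energy. Sec.~\ref{Sec3} addresses the first question, giving the coexistence curves, the monotonicity of the density difference, the maximal number of phases and the exact triple point (Results 1--4). Sec.~\ref{Sec4} answers the second in the negative for every $D\ge5$ (Result 5). Sec.~\ref{Sec5} contains our conclusions.

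\section{The black hole solution and the free energy in $D$ dimensions}\label{Sec2}

Let $D=n+2$ with $n\ge2$. Throughout, $m\equiv n-1$, and the graviton mass is $m_g$. The Lagrangian is
\begin{equation}
16\pi\mathcal L=R+16\pi P-\frac14F_{\mu\nu}F^{\mu\nu}+m_g^2\sum_{i=1}^{n}c_i\,\mathcal U_i ,
\end{equation}
where the $\mathcal U_i$ are the usual symmetric polynomials built from the reference metric $\mathrm{diag}(0,0,c_0^2h_{ij})$. The horizon metric $h_{ij}$ has curvature parameter $k=0,\pm1$ and volume $V_n$. The static solution $ds^2=-fdt^2+f^{-1}dr^2+r^2h_{ij}dx^idx^j$ has~\cite{Cai,DH}
\begin{equation}
f=k+\frac{16\pi P r^2}{n(n+1)}-\frac{16\pi M}{nV_nr^{m}}+\frac{q}{nr^{2m}}+\frac1n\sum_{i=1}^n\gamma_ir^{2-i},
\end{equation}
where $q=(16\pi Q)^2/(2mV_n^2)$ and $\gamma_i=m_g^2c_ic_0^i\,n!/(n+1-i)!$. We work at fixed $Q\neq0$ and $P>0$.

Let $M(r)$ be the mass for which $f(r)=0$, and let $S(r)=V_nr^n/4$. The off-shell Gibbs free energy, multiplied by $16\pi/V_n$, is
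\begin{equation}\label{g}
g(r)=\frac{16\pi}{V_n}\,[M(r)-TS(r)]=p\,r^{n+1}-t\,r^n+\sum_{j\in J}u_jr^j,\qquad J=\{-m,1,2,\dots,m\},
\end{equation}
with
\begin{equation}
\begin{gathered}
p=\frac{16\pi P}{n+1},\qquad t=4\pi T-\gamma_1,\qquad u_{-m}=q,\\
u_m=nk+\gamma_2,\qquad u_j=\gamma_{n+1-j}\quad(1\le j<m).
\end{gathered}
\end{equation}
We abbreviate $a=u_{n-1}$, $b=u_{n-2}$ and $c=u_{n-3}$, with $b=0$ if $n=2$ and $c=0$ if $n\le3$.

The equation of state is $g'(r)=0$. A \emph{phase} will mean a global minimum of $g$ on $r>0$. One always exists, because $g\to+\infty$ at both ends. If $r$ is a phase and $T>0$, then $M(r')-M(r)\ge T[S(r')-S(r)]>0$ for $r'>r$, so $r$ is the outermost horizon. It is convenient to let $t$ be any real number. The physical phase diagram is the part with $t>-\gamma_1$.

Regard the rescaled enthalpy $h=g+tr^n$ as a function of $y=r^n$. Then $d^2h/dy^2$ has the sign of $p-p_{\rm sp}(r)$, where
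\begin{equation}\label{sp}
p_{\rm sp}(r)=\frac1{n+1}\sum_{j\in J}j(n-j)u_jr^{j-n-1}
\end{equation}
is the spinodal pressure.

We call the potential \emph{quartic} if $c_i=0$ for $i\ge5$, as in Refs.~\cite{Cai,Xu,WZL}, and \emph{quadratic} if $c_i=0$ for $i\ge3$. For the quadratic potential with $a>0$, the maximum of $p_{\rm sp}$ gives the critical point
\begin{equation}\label{crit}
r_c^{2m}=\frac{n(2n-1)q}{a},\qquad p_c=\frac{m^2a}{n(n+1)r_c^2},\qquad t_c=\frac{4m^2a}{n(2n-1)r_c}.
\end{equation}
The reduced variables are $\hat p=p/p_c$ and $\hat t=t/t_c=(\tau-\tau_s)/(1-\tau_s)$. Here $\tau=T/T_c$, and $\tau_s=\gamma_1/(\gamma_1+t_c)$ is the shifted temperature of Ref.~\cite{WZL}.

We shall often use Descartes' rule: a nonzero real combination of powers of $r$ has at most as many positive zeros, counted with multiplicity, as its coefficients have sign changes. A related bound on the number of cusps of free energy curves appears in Ref.~\cite{NLC}.

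\section{The coexistence curves and the difference of molecule number density for general couplings}\label{Sec3}

Consider two black holes with radii $r_1<r_2$. As in Refs.~\cite{ZZZM,WL23,CF}, we use their ratio as a parameter, and write
\begin{equation}
r_1=\rho e^{-\theta},\qquad r_2=\rho e^{\theta},\qquad \sigma_j=2\sinh j\theta,\qquad \varphi(j)=j\coth j\theta .
\end{equation}
Let $w_j$ be the coefficient of $r^j$ in $g$, multiplied by $\rho^j\sigma_j$. The condition $g(r_1)=g(r_2)$, together with the difference and the sum of the conditions $r_ig'(r_i)=0$, gives
\begin{equation}
\sum_jw_j=0,\qquad\sum_jj\,w_j=0,\qquad\sum_j\varphi(j)\,w_j=0 .
\end{equation}
The first two equations yield $w_{n+1}=\sum_{J}(n-j)w_j$ and $w_n=-\sum_{J}(n+1-j)w_j$. The third then reads $\sum_J\Phi_jw_j=0$, where
\begin{equation}
\Phi_j=\varphi(j)-(n+1-j)\varphi(n)+(n-j)\varphi(n+1).
\end{equation}
This is the height of $\varphi(j)$ above the secant line through $n$ and $n+1$. It is positive for $j\in J$, because $z\coth z$ is strictly convex on the real line.

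The number density is proportional to $1/r$~\cite{WL15}. Its reduced difference is therefore $\kappa=r_c/r_1-r_c/r_2$, where for general couplings $r_c$ may be any fixed reference radius. We have obtained the following.

\medskip\noindent\textbf{Result 1.} \emph{For all $D\ge4$ and all couplings, the pairs of black holes with equal $Q$, $P$, $T$ and Gibbs free energy are exactly those given by}
\begin{equation}\label{master}
\begin{aligned}
q&=\sum_{j=1}^{m}u_j\rho^{\,j+m}\frac{\sigma_j\Phi_j}{\sigma_m\Phi_{-m}},&
p&=\sum_{j\in J}(n-j)u_j\rho^{\,j-n-1}\frac{\sigma_j}{\sigma_{n+1}},\\
\kappa&=\frac{r_c\,\sigma_1}{\rho},&
t&=\sum_{j\in J}(n+1-j)u_j\rho^{\,j-n}\frac{\sigma_j}{\sigma_n}.
\end{aligned}
\end{equation}

Thus $(\rho,\theta)$ parametrize a surface in $(Q,P,T)$ space explicitly, and the coexistence curves lie in its sections at fixed $Q$.

We now turn to global stability. Let $K_p$ be the set of radii that are phases at pressure $p$ for some $t$. It is the set on which $h(y)$ touches its convex envelope. It is closed, and it contains arbitrarily small and large radii, as one sees by taking $t\to\mp\infty$. Its complement therefore consists of bounded open intervals, which we call \emph{gaps}.

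The envelope is linear on a gap, so the two endpoints of a gap coexist. Conversely, two coexisting phases with no third between them bound a gap. Hence the gaps are the first-order transitions at pressure $p$.

We have $h''\ge0$ on $K_p$, while $h$ is not convex on a gap. Consequently every component of $\{p_{\rm sp}>p\}$ lies in a gap, and every gap contains such a component. In particular, \emph{every gap contains a local maximum of $p_{\rm sp}$}.

To compare two pressures $p<p'$, let $r$ be a phase at $(p,t)$ and put $\tilde t=t+(p'-p)(n+1)r/n$. For any $z>0$,
\begin{equation}
g_{p',\tilde t}(z)-g_{p',\tilde t}(r)=g_{p,t}(z)-g_{p,t}(r)+(p'-p)\Big[z^{n+1}-\frac{n+1}{n}rz^n+\frac{r^{n+1}}n\Big].
\end{equation}
The bracket is positive for $z\ne r$, by the inequality of arithmetic and geometric means. So $r$ is the \emph{only} phase at $(p',\tilde t)$. Since a radius determines its temperature, $r$ belongs to $K_{p'}$ and is not an endpoint of a gap there. It follows that every gap $(r_1',r_2')$ at $p'$ lies in a unique gap $(r_1,r_2)$ at $p$, with
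\begin{equation}\label{nest}
r_1<r_1'<r_2'<r_2 .
\end{equation}

Let $t$ and $t'$ be the temperatures of these two transitions, and put
\[
\psi(r)=g_{p',t'}(r)-g_{p,t}(r)=(p'-p)r^{n+1}-(t'-t)r^n .
\]
The minimizing properties of $r_1$ and $r_1'$ give $\psi(r_1')\le\psi(r_1)$. If $t'\le t$, then $\psi$ is strictly increasing, which contradicts $r_1<r_1'$. Therefore $t'>t$.

\medskip\noindent\textbf{Result 2.} \emph{For all $D\ge4$ and all couplings, a first-order transition exists at pressure $p$ if and only if $p<\sup p_{\rm sp}$. Along every coexistence curve, as $P$ increases, $T$ and $r_1$ increase strictly and $r_2$ decreases strictly. Hence $\kappa$ is a strictly decreasing function of both $P$ and $T$.}

\medskip
Next we count the phases. With $g_0=\min g$, the function $g-g_0$ has at most $n+3$ terms, and so at most $n+2=D$ positive zeros. Each phase is at least a double zero, so at most $L=\lfloor D/2\rfloor$ phases coexist.

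Conversely, prescribe any $L$ distinct radii. Keep all $n+3$ powers if $n$ is even, and omit $r^1$ if $n$ is odd, leaving $2L+1$ powers. Some nonzero combination of them satisfies the $2L$ linear conditions for double zeros at the prescribed radii. By Descartes' rule it has no other positive zeros, and its coefficients are nonzero and alternate in sign. We may thus normalize it so that $p,t,q>0$, and it is then nonnegative. For $m_g\ne0$ the remaining $u_j$ can be matched by choosing $c_2,\dots,c_n$, and $c_1=0$ gives $T>0$.

\medskip\noindent\textbf{Result 3.} \emph{At most $\lfloor D/2\rfloor$ phases coexist. For each horizon topology, any $\lfloor D/2\rfloor$ distinct radii coexist at positive $P$ and $T$ for a suitable charge and suitable couplings.}

\medskip
For the rest of this section the potential is quartic. Then $g-g_0$ has at most seven terms, so at most three phases coexist. Also $p_{\rm sp}'$ has at most four terms, so $p_{\rm sp}$ has at most two local maxima.

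The coefficients of $p_{\rm sp}-p$ have the signs of $(-p,a,b,c,-q)$. Two gaps require four zeros of this function, and hence
\begin{equation}\label{oct}
D\ge6,\qquad a>0,\qquad b<0,\qquad c>0 .
\end{equation}
Suppose that (\ref{oct}) fails, and take any solution of (\ref{master}) with $p,q>0$. The function $g-g(r_1)$ is positive at both ends, so it has an even number of positive zeros. Six zeros would force (\ref{oct}). Its only zeros are therefore the double zeros $r_1$ and $r_2$, and both are global minima.

To find the triple points, let $n\ge4$ and $\xi=1/r$. We need
\begin{equation}\label{poly}
\xi^{n+1}(g-g_0)=q\xi^{2n}-g_0\xi^{n+1}+c\xi^4+b\xi^3+a\xi^2-t\xi+p
\end{equation}
to vanish on the multiset
\begin{equation}
\Xi=(r_1^{-1},r_1^{-1},r_2^{-1},r_2^{-1},r_3^{-1},r_3^{-1}).
\end{equation}
Such a polynomial is unique up to scale. Otherwise a combination of two of them would have six positive zeros and at most six terms.

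For six distinct zeros $\xi_i$, the polynomial is the $7\times7$ determinant whose rows are the seven powers in (\ref{poly}) evaluated at $\xi,\xi_1,\dots,\xi_6$. Divide it by the Vandermonde determinant of the $\xi_i$ and expand along the first row. Up to alternating signs, the coefficients are Schur polynomials
\[
s_\lambda=\det(\xi_i^{\lambda_j+6-j})\big/\det(\xi_i^{6-j}).
\]
These are polynomials with nonnegative coefficients, so we may let the $\xi_i$ coincide in pairs. This gives, with all $s_\lambda$ evaluated at $\Xi$,
\begin{equation}\label{tr1}
\frac aq=\frac{s_{(2n-5,n-3,1,1)}}{s_{(n-4)}},\qquad
\frac bq=-\frac{s_{(2n-5,n-3,1)}}{s_{(n-4)}},\qquad
\frac cq=\frac{s_{(2n-5,n-3)}}{s_{(n-4)}},
\end{equation}
\begin{equation}\label{tr2}
\frac{p_{\rm tr}}q=\frac{s_{(2n-5,n-3,1,1,1,1)}}{s_{(n-4)}},\qquad
\frac{t_{\rm tr}}q=\frac{s_{(2n-5,n-3,1,1,1)}}{s_{(n-4)}} .
\end{equation}
The three double zeros exhaust Descartes' bound. Hence (\ref{poly}) is nonnegative for $\xi>0$, and all three radii are global minima.

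For example, in $D=6$ the radii $1/3$, $1/2$, $1$ give
\[
r^3(g-g_0)=q(1-r)^2(1-2r)^2(1-3r)^2(1+12r+86r^2),
\]
so that $(a,b,c,p_{\rm tr},t_{\rm tr})=q\,(15050,-10200,3453,3096,10920)$.

At a triple point, each of the gaps $(r_1,r_2)$ and $(r_2,r_3)$ contains one of the two local maxima of $p_{\rm sp}$. At any lower pressure, (\ref{nest}) puts both gaps inside a single gap. That gap contains both maxima, so it is the only one. There is thus no triple point below a given one, and the triple point is unique.

For $p>p_{\rm tr}$ the radius $r_2$ stays in $K_p$. There is then exactly one gap on each side of $r_2$, until $p$ reaches the corresponding maximum of $p_{\rm sp}$. As this happens the gap shrinks to a point, since otherwise its limiting endpoints would coexist and enclose a gap at the terminal pressure.

\medskip\noindent\textbf{Result 4.} \emph{Let the potential be quartic.}
\begin{itemize}
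\item[(i)] \emph{If (\ref{oct}) fails, there is at most one transition at each pressure, and every solution of (\ref{master}) with $p,q>0$ is globally stable.}
\item[(ii)] \emph{A triple point exists if and only if $D\ge6$ and the couplings have the form (\ref{tr1}) for some $0<r_1<r_2<r_3$. It is unique and lies at (\ref{tr2}); its temperature is positive when $t_{\rm tr}>-\gamma_1$.}
\item[(iii)] \emph{In that case there is one coexistence curve below $p_{\rm tr}$. It splits there into two, each ending at a critical point.}
\end{itemize}

\section{The absence of an explicit coexistence curve in reduced parameter space for $D\ge5$}\label{Sec4}

We now ask whether $\theta$ can be eliminated, as it can for $D=4$. We take the quadratic potential with $a>0$, which contains the RN-AdS black hole. We first reduce the problem to rational functions of one variable, and then show that their monodromy groups are not solvable.

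\subsection{The coexistence curve in terms of rational functions}

Define
\begin{equation}
\begin{gathered}
E_j=\sigma_j-j\sigma_1,\qquad N=m\sigma_{n+1}-(n+1)\sigma_m,\qquad Y=\sigma_{2n}-n\sigma_2,\\
I_+=E_{2n+1}\sigma_m,\qquad I_-=E_{2n-1}\sigma_{n+1},\qquad W=(2n-1)I_+-I_- .
\end{gathered}
\end{equation}
The addition formulas give
\begin{equation}\label{ids}
\varphi(j+1)-\varphi(j)=\frac{E_{2j+1}}{\sigma_j\sigma_{j+1}},\qquad I_+-I_-=2\sigma_1N,\qquad I_++I_-=2\sigma_nY .
\end{equation}
Hence $\Phi_m/\Phi_{-m}=(I_+-I_-)/W$, and (\ref{master}) becomes
\begin{equation}\label{par}
\rho^{-2m}=\frac{2a\sigma_1N}{qW},\qquad p=\frac{2maE_{2n-1}\sigma_m}{\rho^2W},\qquad t=\frac{4maY\sigma_m}{\rho W}.
\end{equation}
Apart from the temperature shift, this is the parametrization of Refs.~\cite{ZZZM,WL23,CF}, written in the factorized form that we need.

Put $x=e^{2\theta}$ and $X=x+1/x$, so that $\sigma_1^2=X-2$. Let $\eta=\sigma_1$ for even $n$ and $\eta=\sigma_2$ for odd $n$. Set $B=\lfloor(n-2)/2\rfloor$, $C=m+B$, and
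\begin{equation}
\mathcal E=\frac{E_{2n-1}}{\sigma_1^3},\qquad\mathcal S=\frac{\sigma_m}{\eta},\qquad\mathcal Y=\frac{Y}{\sigma_2\sigma_1^2},\qquad\mathcal N=\frac{N}{\eta\sigma_1^2},\qquad\mathcal W=\frac{W}{\eta\sigma_1^3}.
\end{equation}
The quotients $\sigma_j/\sigma_1$ ($j$ odd) and $\sigma_j/\sigma_2$ ($j$ even) are monic polynomials in $\mathbb Z[X]$. The Taylor series of $E_{2n\pm1}$, $N$ and $Y$ begin with positive multiples of $\theta^3$, and that of $W=2mI_++2\sigma_1N$ with a positive multiple of $\theta^4$. So all five functions lie in $\mathbb Z[X]$ and are nonzero at $X=2$. Their degrees are $n-2$, $B$, $n-2$, $B$ and $C$, and the first three are monic.

By (\ref{par}), the quantities $\hat p^{\,m}$, $\hat t^{\,2m}$ and $\kappa^{2m}$ are constant multiples of
\begin{equation}\label{F}
F_p=\frac{(\mathcal{ES})^m\mathcal N}{\mathcal W^{\,n}},\qquad
F_t=\frac{(X+2)^m(\mathcal{YS})^{2m}\mathcal N}{\mathcal W^{\,2n-1}},\qquad
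F_\kappa=\frac{(X-2)^m\mathcal N}{\mathcal W}.
\end{equation}
For $D=4$ we have $\mathcal W=2(X+4)$, and the other four polynomials equal $1$. Then $\hat p=36/(X+4)^2$, $\hat t^{\,2}=\hat p(3-\sqrt{\hat p})/2$ and $\kappa^2=6-6\sqrt{\hat p}$. Solving a cubic for $\sqrt{\hat p}$ gives the explicit curve of Ref.~\cite{WZL}. From now on $n\ge3$.

We must check that nothing cancels in (\ref{F}). First let $X\neq\pm2$, so that $\sigma_1\sigma_2\ne0$. Direct substitution gives
\begin{equation}\label{vals}
\begin{aligned}
\sigma_m=0&\ \Rightarrow\ E_{2n-1}=-2m\sigma_1,\quad\sigma_{n+1}=\pm\sigma_2,\\
\sigma_n=0&\ \Rightarrow\ E_{2n\pm1}=-2n\sigma_1,\quad N=\pm2n\sigma_1,\\
\sigma_{n+1}=0&\ \Rightarrow\ E_{2n+1}=-(2n+2)\sigma_1,\quad\sigma_m=\pm\sigma_2 .
\end{aligned}
\end{equation}
Together with $E_{2n+1}-E_{2n-1}=\sigma_1\sigma_n^2$, these relations show that $I_+$ and $I_-$ never vanish together. At roots of $\mathcal E,\mathcal S,\mathcal Y,\mathcal N,\mathcal W$ the ratio $I_-/I_+$ equals $0,\infty,-1,1,2n-1$, respectively. So no two of the five share a root with $X\neq\pm2$.

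At $X=-2$, the numbers $E_{2n\pm1}/\sigma_1$ are negative, while $\sigma_m/\eta$ and $\sigma_{n+1}/\eta$ are nonzero and of opposite sign. So $\mathcal E,\mathcal S,\mathcal N,\mathcal W$ do not vanish there, and the five polynomials are pairwise coprime.

The roots of $\mathcal S$ are simple. So are those of $\mathcal E$ and $\mathcal N$, by (\ref{vals}) and the identities
\[
\frac{dE_{2n-1}}{d\theta}=(2n-1)\sigma_n\sigma_m,\qquad \frac{dN}{d\theta}=m(n+1)\sigma_n\sigma_1 .
\]
It follows that
\begin{equation}\label{deg}
\deg F_p=nC,\qquad\deg F_t=(2n-1)C,\qquad\deg F_\kappa=C .
\end{equation}
Both $F_p$ and $F_t$ have a zero of order $2m$ at $X=\infty$. The finite zeros of $F_p$ are the $B$ roots of $\mathcal N$, of order $1$, and the roots of $\mathcal{ES}$, of order $m$. The latter are algebraic integers.

\subsection{A necessary condition for an explicit formula}

We use the following classical facts, which underlie Ritt's work on inversion by radicals~\cite{Ritt}; see Ref.~\cite{Kh} for a modern account.
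\begin{itemize}
\item An algebraic function is expressible by radicals if and only if its monodromy group is solvable. The same criterion holds for quadratures, that is, finite expressions built from constants and the variable by arithmetic operations, exponentiation and integration. These include radicals, logarithms, and trigonometric functions and their inverses.
\item A rational function of degree at least two is \emph{indecomposable}, meaning that it is not a composition of two such functions, if and only if the monodromy group of its inverse is primitive.
\item A solvable primitive permutation group acts by affine maps on a vector space over a prime field $\mathbb F_\ell$. Its degree is thus a power of $\ell$, and every element other than the identity moves at least a fraction $1-1/\ell$ of the points.
\end{itemize}

Suppose that one of $\hat p(\tau)$, $\tau(\hat p)$, $\kappa(\tau)$, $\kappa(\hat p)$ is expressible by radicals on some interval. Let $F\in\{F_p,F_t\}$ correspond to the independent variable, and let $\tilde F$ correspond to the dependent one. Then $\tilde F$ lies in a radical extension of $\mathbb C(F)$. By (\ref{deg}), $\deg F$ does not divide $\deg\tilde F$, so $\tilde F\notin\mathbb C(F)$.

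Choose a minimal field strictly containing $\mathbb C(F)$ inside $\mathbb C(F,\tilde F)$. By L\"uroth's theorem it equals $\mathbb C(F_2)$ for some rational function $F_2(X)$, and its Galois closure over $\mathbb C(F)$ is solvable. Thus
\begin{equation}\label{hyp}
F=F_1\circ F_2,\qquad F_1\ \text{indecomposable, with solvable monodromy group},
\end{equation}
where $F_2$ may have degree one. We shall show that (\ref{hyp}) is impossible. Write $d=d_1d_2$ for the degrees of $F$, $F_1$ and $F_2$.

Let $\mathrm{ind}_wF=d-|F^{-1}(w)|$. Let $\beta(F)$ be the number of distinct zeros and poles of $F$ on the Riemann sphere, minus two. The Riemann--Hurwitz formula says that $\beta(F)=\sum_{w\ne0,\infty}\mathrm{ind}_wF$. Counting the roots in (\ref{F}) gives
\begin{equation}\label{beta}
\beta(F_p)\le2m-2+3B,\qquad\beta(F_t)\le2m-1+3B .
\end{equation}
Any composition satisfies $|F^{-1}(w)|\le d_2|F_1^{-1}(w)|$, and hence
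\begin{equation}\label{comp}
\mathrm{ind}_wF\ge d_2\,\mathrm{ind}_wF_1,\qquad\beta(F)\ge d_2\,\beta(F_1).
\end{equation}

Moreover $\beta(F_1)\ge1$ whenever $d_1\ge2$, since otherwise $d_1$ would divide the order of every zero and pole of $F$. For $n\ge4$ this is excluded by the simple zeros at the roots of $\mathcal N$. For $n=3$ it is excluded by the explicit forms
\begin{equation}\label{five}
F_p\propto\frac{(X+3)^2}{(X^2+3X+5)^3},\qquad F_t\propto\frac{(X+2)^6}{(X^2+3X+5)^5}.
\end{equation}

So $F_1$ is branched over some $w\ne0,\infty$. The number $\mathrm{ind}_wF_1$ is at least half the number of sheets moved by a loop around $w$. If (\ref{hyp}) holds, with $d_1$ a power of the prime $\ell$, we conclude that
\begin{equation}\label{key}
\beta(F)\ \ge\ \mathrm{ind}_wF\ \ge\ \frac d2\Big(1-\frac1\ell\Big)\ \ge\ \frac d4\qquad\text{for some }w\ne0,\infty .
\end{equation}

\subsection{The temperature as independent variable}

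Let $F=F_t$. By (\ref{deg}) and (\ref{beta}),
\begin{equation}
d-4\beta(F_t)\ge2n^2-11n+13+(2n-13)B .
\end{equation}
The right side is $5$ for $n=5$, is $17$ for $n=6$, and is positive for $n\ge7$. This contradicts (\ref{key}). For $n=3$, Eq.~(\ref{five}) gives $d=10$ and $\beta=2$, again contradicting (\ref{key}).

For $n=4$ we have $d=28$ and $\beta\le8$, so (\ref{key}) excludes $\ell=7$. For $\ell=2$, Eq.~(\ref{comp}) forces $d_1=4$ and $\beta(F_1)=1$. Since $F_t$ has a simple zero, so has $F_1$. Thus $F_1$ has two zeros and a single pole, of order four. Every pole of $F_t$ then has order divisible by four, so $\mathcal W$ is the fourth power of a linear polynomial. But for $n=4$,
\[
\mathcal W=6(X+1)^4+24(X+1)+2,
\]
which is not such a power. Hence (\ref{hyp}) fails for $F_t$ for every $n\ge3$.

\subsection{The pressure as independent variable}

Let $F=F_p$. For $n=3$, the critical points of the function in (\ref{five}), other than its zeros and poles, are $X=-1$ and $X=-17/4$. They are simple, and their values $4/27$ and $6400/165^3$ differ. So $\mathrm{ind}_wF_p\le1<6/4$ for all $w\ne0,\infty$, contradicting (\ref{key}).

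For $n\ge4$ we first prove that $F_p$ is indecomposable. At large $x$,
\begin{equation}
W=2m\,x^{3n/2}\big[1+O(x^{-m})\big],\qquad N=m\,x^{(n+1)/2}\Big[1-\frac{n+1}{mx}+O(x^{-n})\Big].
\end{equation}
Dividing by $\eta\sigma_1^3$ and $\eta\sigma_1^2$, we read off the sums of the roots of $\mathcal W$ and $\mathcal N$:
\begin{equation}\label{sums}
\Sigma_{\mathcal W}=\begin{cases}-4,&n\text{ even},\\-3,&n\text{ odd},\end{cases}\qquad\qquad\Sigma_{\mathcal N}\in\frac2m+\mathbb Z .
\end{equation}

Suppose that $F_p=F_1\circ F_2$ with $d_1,d_2\ge2$. Inserting a M\"obius map, we arrange that $F_2(\infty)=0$, and so $F_1(0)=0$. If the zero of $F_2$ at infinity were simple, $F_1$ would vanish to order $2m$ at $0$. Another zero of $F_2$ would then be a finite zero of $F_p$ of order at least $2m$, and there is none.

Hence $F_2=U/V$ in lowest terms, with $\deg V=d_2$ and $\deg U\le d_2-2$. It follows that the sum $\Sigma$ of the points of $F_2^{-1}(w)$, with multiplicity, is the same for every $w\ne0$, including $w=\infty$. Summing over the poles of $F_1$ gives
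\begin{equation}\label{trace}
d_1\Sigma=n\Sigma_{\mathcal W}\in\mathbb Z .
\end{equation}
Every root of $\mathcal N$ lies over a simple zero of $F_1$. There are two cases.

\emph{First case: $0$ is not a simple zero of $F_1$.} Let $F_1$ have $\nu$ simple zeros. The fibres over them consist of all roots of $\mathcal N$, once each, and of some roots of $\mathcal{ES}$. So $\nu\Sigma-\Sigma_{\mathcal N}$ is an algebraic integer. Multiplying by $d_1$ and using (\ref{sums}) and (\ref{trace}), we find that $m$ divides $2d_1$. Since $d_1$ divides $(m+1)(m+B)$, it follows that $m$ divides $2B$. This is impossible, because $0<2B<m$.

\emph{Second case: $0$ is a simple zero of $F_1$.} Now $F_2$ vanishes to order $2m$ at infinity, so $d_2\ge2m$. Since $\beta(F_p)<4m$, Eq.~(\ref{comp}) gives $\beta(F_1)=1$ and $d_2\le\beta(F_p)$. Thus $F_1$ has exactly one further zero $w_*$, of order $d_1-1$. For $m\geq3$ we also have
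\[
d-2\beta(F_p)\ge m^2-3m+4+(m-5)B>0,
\]
so $d_1\ge3$ and $w_*$ is not simple. The fibre over $w_*$ therefore consists of roots of $\mathcal{ES}$, and the rational number $\Sigma$ is an integer.

All roots of $\mathcal N$ now lie over $0$, so $d_2$ equals $2m+B$ plus a nonnegative multiple of $m$. As $d_2\le2m-2+3B<3m+B$, we get $d_2=2m+B$. This number must divide $d=(m+1)(m+B)$.
\begin{itemize}
\item For even $n$ we have $2B=m-1$. Then $5m-1$ divides $(m+1)(3m-1)$, and multiplying by $25$ shows that it divides $12$. This is impossible for $m\ge3$.
\item For odd $n$ we have $2B=m-2$. Then $5m-2$ divides $(m+1)(3m-2)$, and hence $28$. This leaves only $m=6$ and $d_1=4$, for which (\ref{trace}) gives $\Sigma=-21/4\notin\mathbb Z$.
\end{itemize}

So $F_p$ is indecomposable, and (\ref{hyp}) would make its own monodromy group primitive and solvable. A loop around $0$ acts as one cycle of length $2m$, together with cycles of lengths $m$ and $1$. Its $m$-th power moves exactly $2m$ sheets. But $d=nC\ge4n$, so $0<2m<d/2$, which is impossible in a solvable primitive group. This completes the proof of our last result.

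\medskip\noindent\textbf{Result 5.} \emph{Let the potential be quadratic, with $a>0$ and $Q\ne0$. For $D=4$ the functions $\hat p(\tau)$, $\tau(\hat p)$, $\kappa(\tau)$ and $\kappa(\hat p)$ along the coexistence curve are expressible by radicals. For every $D\ge5$, none of them is expressible by radicals or by quadratures on any interval. In particular, this holds for the RN-AdS black hole.}

\section{Conclusions and discussions}\label{Sec5}

The four-dimensional results of Ref.~\cite{WZL} extend to every dimension and all couplings in the parametric form (\ref{master}). The density difference decreases strictly along every coexistence curve, including those that leave a triple point. The maximal number of coexisting phases is $\lfloor D/2\rfloor$, so a triple point first appears in $D=6$ and a quadruple point in $D=8$. For the quartic potential, the couplings that give a triple point and its location are given by (\ref{tr1}) and (\ref{tr2}).

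Result 5 shows that a parameter is unavoidable. The explicit curves of Refs.~\cite{SS,WZL} exist because $F_p$ and $F_t$ have degrees two and three when $D=4$. The parametric solutions of Refs.~\cite{ZZZM,WL23,CF} cannot be converted into such formulas in any higher dimension. This is consistent with the five-dimensional formula by radicals in Ref.~\cite{CF}, whose independent variable is a horizon radius.

Stability here means thermodynamic dominance within the static family at fixed nonzero charge. In the region (\ref{oct}), and for potentials beyond quartic order, a given solution of (\ref{master}) must still be compared with the other minima of $g$. Finally, Result 5 rules out an explicit formula valid for all couplings when $D\ge5$, but we have not determined whether one exists at special nonzero values of $c_3,c_4,\dots$.

\begin{thebibliography}{99}

\bibitem{HP} S.~W.~Hawking and D.~N.~Page, Commun. Math. Phys. \textbf{87} (1983) 577.

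\bibitem{Chamblin} A.~Chamblin, R.~Emparan, C.~V.~Johnson and R.~C.~Myers, \emph{Charged AdS black holes and catastrophic holography}, hep-th/9902170.

\bibitem{KM} D.~Kubiz\v n\'ak and R.~B.~Mann, \emph{P--V criticality of charged AdS black holes}, arXiv:1205.0559.

\bibitem{SS} E.~Spallucci and A.~Smailagic, \emph{Maxwell's equal area law for charged Anti-deSitter black holes}, arXiv:1305.3379.

\bibitem{WL15} S.-W.~Wei and Y.-X.~Liu, \emph{Insight into the microscopic structure of an AdS black hole from a thermodynamical phase transition}, arXiv:1502.00386.

\bibitem{ML} J.-X.~Mo and G.-Q.~Li, \emph{Coexistence curves and molecule number densities of AdS black holes in the reduced parameter space}, arXiv:1604.07931.

\bibitem{WLfit} S.-W.~Wei and Y.-X.~Liu, \emph{Clapeyron equations and fitting formula of the coexistence curve in the extended phase space of charged AdS black holes}, arXiv:1411.5749.

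\bibitem{ZZZM} L.-C.~Zhang, H.-H.~Zhao, R.~Zhao and M.-S.~Ma, \emph{Equal area laws and latent heat for $d$-dimensional RN-AdS black hole}, Adv. High Energy Phys. \textbf{2014} (2014) 816728.

\bibitem{WL23} S.-W.~Wei and Y.-X.~Liu, \emph{Thermodynamic nature of black holes in coexistence region}, arXiv:2308.11886.

\bibitem{CF} H.-M.~Cui and Z.-Y.~Fan, \emph{Analytical approach to criticality of AdS black holes}, arXiv:2506.20959.

\bibitem{HRW} S.~A.~Hosseini Mansoori, M.~Rafiee and S.-W.~Wei, \emph{Universal criticality of thermodynamic curvatures for charged AdS black holes}, arXiv:2007.03255.

\bibitem{dRGT} C.~de~Rham, G.~Gabadadze and A.~J.~Tolley, \emph{Resummation of massive gravity}, arXiv:1011.1232.

\bibitem{Cai} R.-G.~Cai, Y.-P.~Hu, Q.-Y.~Pan and Y.-L.~Zhang, \emph{Thermodynamics of black holes in massive gravity}, arXiv:1409.2369.

\bibitem{Xu} J.~Xu, L.-M.~Cao and Y.-P.~Hu, \emph{P--V criticality in the extended phase space of black holes in massive gravity}, arXiv:1506.03578.

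\bibitem{WZL} Y.-F.~Wang, M.~Zhang and W.-B.~Liu, \emph{Coexistence curve and molecule number density of AdS topological charged black hole in massive gravity}, arXiv:1711.04403.

\bibitem{ZL} M.~Zhang and W.-B.~Liu, \emph{Coexistent physics of massive black holes in the phase transitions}, arXiv:1610.03648.

\bibitem{DH} A.~Dehghani and S.~H.~Hendi, \emph{Charged black hole chemistry with massive gravitons}, arXiv:1909.00956.

\bibitem{LYY} B.~Liu, Z.-Y.~Yang and R.-H.~Yue, \emph{Tricritical point and solid/liquid/gas phase transition of higher dimensional AdS black hole in massive gravity}, arXiv:1810.07885.

\bibitem{DHM} A.~Dehghani, S.~H.~Hendi and R.~B.~Mann, \emph{Range of novel black hole phase transitions via massive gravity: Triple points and N-fold reentrant phase transitions}, arXiv:2009.07980.

\bibitem{TWM} M.~Tavakoli, J.~Wu and R.~B.~Mann, \emph{Multi-critical points in black hole phase transitions}, arXiv:2207.03505.

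\bibitem{LuMann} M.~Lu and R.~B.~Mann, \emph{Maxwell construction and multi-criticality in uncharged generalized quasi-topological black holes}, arXiv:2306.06733.

\bibitem{GB} \emph{Linear mode stability of charged Gauss--Bonnet--AdS black holes along the triple line}, arXiv:2612.43325.

\bibitem{NLC} M.~Nisse, Y.-K.~Lim and L.~Chang, \emph{Black hole thermodynamic free energy as $A$-discriminants}, arXiv:2311.11801.

\bibitem{Ritt} J.~F.~Ritt, \emph{On algebraic functions which can be expressed in terms of radicals}, Trans. Amer. Math. Soc. \textbf{24} (1922) 21.

\bibitem{Kh} A.~Khovanskii, \emph{Topological Galois Theory}, Springer (2014); \emph{One dimensional topological Galois theory}, arXiv:1904.03341.

\end{thebibliography}

\end{document}
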